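\documentclass[10pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{ques}[equation]{Question}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exam}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{A Two-Round Lower Bound for Quantum 3-Coloring of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed quantum algorithms can 3-color a directed cycle in four rounds with high probability, and it has been open whether one round of two-way communication is enough. We prove that it is not: every one-round algorithm has exponentially small success probability, whatever the size of its messages. The proof shows that an optimal one-round quantum algorithm for independent sets must select the local maxima of a classical random variable. Along the way we find the optimal density of an independent set after any number of quantum rounds. We also give a three-round coloring algorithm, so the quantum round complexity of the problem is either two or three.
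\end{abstract}

\section{Introduction}\label{sec:intro}

The basic symmetry breaking problem of distributed computing asks the $n$ nodes of a directed cycle to choose colors from $\{1,2,3\}$ so that neighbors choose differently. In one round, each node may send a message of any size to each of its two neighbors. A classical randomized algorithm with $T$ rounds can do no more than gather the random seeds within distance $T$, so it is described by a function of $2T+1$ independent variables. Such functions cannot color well.

\begin{thm}[\cite{co86,li92,na91}]
Classical algorithms obey the following bounds.
\begin{enumerate}
\item For each $T$ there is $\varepsilon_T>0$ such that, if $u_0,u_1,\ldots$ are independent and uniform in $[0,1]$, every measurable $f:[0,1]^{2T+1}\to\{1,2,3\}$ satisfies
\[
\Prob\big(f(u_0,\ldots,u_{2T})=f(u_1,\ldots,u_{2T+1})\big)\geq\varepsilon_T .
\]
\item The number of rounds needed to 3-color an $n$-cycle with high probability is $\Theta(\log^* n)$.
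\end{enumerate}
\end{thm}

In the quantum-LOCAL model of C. Gavoille, A. Kosowski, and M. Markiewicz \cite{ga09}, the nodes are quantum computers and the messages are quantum states. The nodes know $n$, but they begin with no entanglement and no information about their neighbors. After purifying the local operations and measurements, an algorithm takes the following form, as in \cite{co26}.

\begin{defn}\label{def:alg}
Each node $v\in\Z_n$ has three registers $L_v,M_v,R_v$, which are copies of a Hilbert space $K$ of finite or countable dimension. Let $H=K^{\otimes3}$. An \textit{anonymous $T$-round algorithm} consists of a unit vector $\psi\in H$, unitaries $U_1,\ldots,U_T$ on $H$, and a projective measurement on $H$. The initial state is $\Psi=\psi^{\otimes n}$. In round $t$, the contents of $R_v$ and $L_{v+1}$ are exchanged for every $v$, and then each node applies $U_t$. At the end, each node measures and outputs the result.

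In an algorithm \textit{with identifiers}, the nodes are assigned the numbers $1,\ldots,n$ in some order, and the vector, unitaries, and measurement of a node may depend on its number.
\end{defn}

M. Flin, L. Li, and J. Suomela recently discovered that the classical lower bound fails in this model. Below, a round is \textit{one-way} if each node sends a message only to its successor.

\begin{thm}[\cite{fl26b}]\label{thm:FLS}
With high probability, a quantum algorithm can color a directed cycle with $2\cdot10^4$ colors in one one-way round, and with three colors in four rounds.
\end{thm}

Much less is known about lower bounds. A single one-way round cannot produce a 3-coloring (\cite{ho17}, \cite{le22}), and T. Gur and L. Li show in \cite{gu26} that it cannot produce a 4-coloring. For ordinary two-way rounds, X. Coiteux-Roy et al.\ \cite{co26} rule out fast algorithms which are anonymous, finite-dimensional, and never wrong. Their theorem does not cover algorithms with identifiers or with a small probability of error. For the standard model, the following question has therefore remained open. It is singled out in \cite{fl26a}, Section 1.1.

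\begin{ques}\label{ques:main}
Can a quantum algorithm 3-color a cycle in one round?
\end{ques}

The outputs of a one-round algorithm on sets at distance greater than two are independent. This alone cannot answer the question, since A. Holroyd and T. Liggett \cite{ho16} constructed a stationary proper 3-coloring with the same property (see \cite{ho18} for finite cycles). Our main result, proved as Corollary \ref{cor:main}, is that the answer is nevertheless no.

\begin{cor}
There is a constant $\gamma>0$ with the following property. For all large $n$, every one-round quantum algorithm, run with uniformly random distinct identifiers, properly 3-colors the directed $n$-cycle with probability at most $e^{-\gamma n}$.
\end{cor}

We begin, in section \ref{sec:upper}, on the side of algorithms. There we reduce the number of colors in Theorem \ref{thm:FLS} from $2\cdot10^4$ to $121$, which is small enough to save a round (Corollary \ref{cor:three}). The two results together give the following.

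\begin{cor}
The number of quantum rounds needed to 3-color long directed cycles with high probability is two or three.
\end{cor}

\noindent We do not decide between these two values.

In section \ref{sec:short}, we show that a $T$-round algorithm which works on long cycles also works on the cycle of length $2T+1$. This is one node fewer than the usual light cone argument allows, and it determines exactly how large an independent set the algorithm can find. The next statement is Theorem \ref{thm:density}.

\begin{thm}
If an anonymous $T$-round quantum algorithm selects each node of a long cycle with probability $p$, and each pair of neighbors with probability $\varepsilon$, then $p\leq\frac{T}{2T+1}+4\sqrt\varepsilon$.
\end{thm}

A classical rule attains $\frac{T}{2T+1}$, so there is no quantum advantage for this problem at any number of rounds. When $T=1$ the bound is $\frac13$, and all three classes of a 3-coloring would have to attain it. Section \ref{sec:lower} describes the algorithms which do so (Theorem \ref{thm:rigid}). Each one selects the local maxima of an observable, and this observable can be read from any one of the registers $L$, $M$, $R$. As there are three colors and three registers, the three observables can be measured together. The coloring is then classical, which is impossible.

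\section{Free Products and a Three-Round Algorithm}\label{sec:upper}

We follow the plan of \cite{fl26b}: neighbors share maximally entangled states, and their measurement is first built in a group algebra and then approximated by matrices. The construction there solves an equation on the product of two copies of a group. We save colors by solving an explicit equation on one copy, and then averaging over an action of $\Z_3$.

Let $\Gamma$ be the free product of $39$ copies of $\Z_2$, with generators $s_1,\ldots,s_{39}$. We regard $\Gamma$ as a subset of its reduced $C^*$-algebra $C^*_r(\Gamma)$, acting on $\ell^2(\Gamma)$. If $x$ is supported on the reduced words of length $\ell$, then
\begin{equation}\label{eq:haag}
\Big\|\sum_w x(w)w\Big\|\leq(\ell+1)\|x\|_2 .
\end{equation}
This is the inequality of U. Haagerup \cite{ha79}, whose proof for free groups applies to $\Gamma$. Indeed, split the operator into $\ell+1$ parts according to the number $m$ of letters which cancel. The $m$th part is $V_{\ell-m}^*(F_m\otimes1)V_m$. Here $V_k$ is the partial isometry which cuts a word after its first $k$ letters, and $F_m$ is a matrix whose nonzero entries are the numbers $x(w)$, each appearing once. Thus $\|F_m\|\leq\|x\|_2$.

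\begin{lem}\label{lem:free}
There are positive elements $b_1,\ldots,b_{39}\in C^*_r(\Gamma)$ such that $\sum_j b_j=1$, $s_jb_j=-b_j$, and $b_j\leq\frac1{13}(1-s_j)$.
\end{lem}
\begin{proof}
For a reduced word $w$, let $w'$, $w''$, and $w^\circ$ be obtained by deleting its first letter, its last letter, and both. Put $x(s_j)=1$ for all $j$, and for longer words define
\[
x(w)=\begin{cases}
\big(x(w')+x(w'')\big)/37, & \text{if the first and last letters of $w$ differ,}\\
-x(w^\circ)/38, & \text{if they agree.}
\end{cases}
\]
By induction, $x(w^{-1})=x(w)$. Let $n_\ell$ be the $\ell^2$-norm of $x$ on words of length $\ell$. A word can be extended by a letter on a given side, or by the same letter on both sides, in at most $38$ ways. Hence for $\ell\geq3$,
\[
n_\ell^2\leq\frac{4\cdot38}{37^2}\,n_{\ell-1}^2+\frac{1}{38}\,n_{\ell-2}^2\leq\frac19\,n_{\ell-1}^2+\frac1{38}\,n_{\ell-2}^2 .
\]
Starting from $n_1^2=39$ and $n_2^2=39\cdot38\cdot4/37^2<4.34$, we find $n_3^2<1.51$, $n_4^2<0.29$, and $n_5^2<0.073$. So $n_\ell\leq9\cdot2^{-\ell}$ for $\ell=4,5$, and this persists for all larger $\ell$ because $\frac49+\frac{16}{38}<1$. It follows that
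\begin{equation}\label{eq:tail}
\sum_{\ell\geq3}(\ell+1)n_\ell\leq4\cdot\frac54+9\cdot\frac34<12 .
\end{equation}

Let $X_j=\sum x(w)w$, where the sum is over the nonempty reduced words which neither begin nor end with $s_j$. Grouped by length, the series converges in norm by (\ref{eq:haag}) and (\ref{eq:tail}). Its sum is self-adjoint, and $\|X_j\|\leq2n_1+3n_2+12<38$. If $S_j=\sum_{i\neq j}s_i$, then the words of lengths one and two contribute
\[
S_j+\frac2{37}(S_j^2-38)\geq-\frac{37}8-\frac{76}{37}>-7 .
\]
Therefore $0\leq19+X_j\leq57$. The elements
\[
b_j=\frac1{39\cdot38}(1-s_j)(19+X_j)(1-s_j)
\]
are then positive, with $s_jb_j=-b_j$ and $b_j\leq\frac{57}{39\cdot38}(1-s_j)^2=\frac1{13}(1-s_j)$.

It remains to compute the coefficient of each word $w$ in $39\cdot38\sum_jb_j$. For the empty word it is $39\cdot38$, and for a single letter it is $38-38=0$. For a longer word it is $37x(w)-x(w')-x(w'')$ if the end letters differ, and $38x(w)+x(w^\circ)$ if they agree. Both expressions vanish.
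\end{proof}

Let $\mathcal A=M_4(\C)\otimes C^*_r(\Gamma)$, with dense subalgebra $\mathcal A_0=M_4(\C)\otimes\C[\Gamma]$. On $\mathcal A_0$, let $a\mapsto\overline a$ conjugate the matrix entries and fix the group elements. For a projection $p\in\mathcal A_0$, define the following projection in the minimal tensor product $\mathcal A\otimes\mathcal A$.
\[
\Pi(p)=p\otimes(1-\overline p)
\]
A measurement outcome supported under $\Pi(p)$ will never occur at two neighboring nodes (compare \cite{gu26}), so we seek a partition of unity subordinate to projections of this form.

\begin{prop}\label{prop:partition}
There are projections $p_1,\ldots,p_{121}\in\mathcal A_0$ and positive elements $a_1,\ldots,a_{121}\in\mathcal A\otimes\mathcal A$ such that $\Pi(p_k)a_k=a_k$ and $\sum_ka_k=1$.
\end{prop}
\begin{proof}
Index the basis of $\C^4$ by $V=\Z_2\times\Z_2$, and let $e_y$, $y\in V$, be the diagonal rank one projections. The four projections $\Delta_t=\sum_ye_y\otimes e_{y+t}$ add up to $1$. Fix two distinct nontrivial characters $\chi_1,\chi_2$ of $V$, viewed as diagonal matrices. For each $t\neq0$, choose $z_t\in\{\chi_1,\chi_2\}$ which takes the value $-1$ at $t$, and write $z_t^\pm=\frac12(1\pm z_t)$.

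Choose $t_1,\ldots,t_{39}\in V\setminus\{0\}$ so that each value occurs $13$ times. Let $w_j\in\mathcal A_0$ be the tensor product of translation by $t_j$ with $s_j$, and let $u_j=w_j\otimes w_j$. Every $u_j$ commutes with every $\Delta_t$. By Fell's absorption principle, the tensor product of the regular representation with any unitary representation is a multiple of the regular representation, so $s_j\mapsto u_j$ extends to a unital $*$-homomorphism $\theta:C^*_r(\Gamma)\to\mathcal A\otimes\mathcal A$. By Lemma \ref{lem:free}, the positive elements $\beta_j=\theta(b_j)\Delta_0$ satisfy
\begin{equation}\label{eq:beta}
\sum_j\beta_j=\Delta_0,\qquad u_j\beta_j=-\beta_j,\qquad\beta_j\leq\tfrac1{13}(1-u_j)\Delta_0 .
\end{equation}

Fix $j$, and put $t=t_j$, $W=w_j\otimes1$, and $p=\frac12(1+w_j)$. Since $(1\otimes w_j)\beta_j=Wu_j\beta_j=-W\beta_j$, we have $\Pi(p)\beta_j=\frac12(1+W)\beta_j$. So the positive element
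\[
B=\tfrac13(1+W)\beta_j(1+W)
\]
is supported under $\Pi(p)$. Let $\omega=e^{2\pi i/3}$, $d=z_t^++\omega z_t^-$, and $D=d\otimes\overline d$. For $m=0,1,2$, the element $D^mBD^{-m}$ is supported under $\Pi(d^mpd^{-m})$. As $j$ and $m$ vary, these give the first $117$ of the $a_k$.

The unitary $D$ equals $\overline\omega$ on $\Pi(z_t^+)$, equals $\omega$ on $\Pi(z_t^-)$, and equals $1$ on the complement of these two projections. Averaging over powers of $D$ deletes the blocks between its three eigenspaces. Now $\Delta_0$ lies in the last eigenspace, while $W\Delta_0W=\Delta_t$ lies in the sum of the first two. Hence
\[
\sum_{m=0}^2D^mBD^{-m}=\beta_j+r_j,\qquad\text{where}\quad r_j=\sum_\pm\Pi(z_t^\pm)\,W\beta_jW\,\Pi(z_t^\pm).
\]
By (\ref{eq:beta}), $W\beta_jW\leq\frac1{13}(1-u_j)\Delta_t$. Conjugation by $u_j$ exchanges $\Pi(z_t^+)$ and $\Pi(z_t^-)$, so the term containing $u_j$ contributes nothing to the two diagonal blocks, and $r_j\leq\frac1{13}\Delta_t$.

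The difference between $1$ and the sum of our $117$ elements is
\[
\sum_{t\neq0}\Big(\Delta_t-\sum_{j:\,t_j=t}r_j\Big).
\]
The term indexed by $t$ is positive, commutes with both $\Pi(z_t^\pm)$, and is supported under their sum. Splitting each term in two and regrouping, we obtain four positive elements supported under the four projections $\Pi(\frac12(1\pm\chi_i))$.
\end{proof}

\begin{thm}\label{thm:121}
For each $\varepsilon>0$, there is a finite-dimensional anonymous algorithm with one one-way round and $121$ outputs, for which two given neighbors have the same output with probability at most $\varepsilon$.
\end{thm}
\begin{proof}
Write $\Pi_k=\Pi(p_k)$ and fix $\eta>0$. Approximate each $a_k^{1/2}$ by an element $c_k=\Pi_kc_k$ of the algebraic tensor product $\mathcal A_0\otimes\mathcal A_0$, so closely that $S=\sum_kc_kc_k^*$ has $\|S-1\|\leq\eta$. The group $\Gamma$ is virtually free, hence residually finite. Choose a finite quotient $G$ in which the finitely many nontrivial elements of $\Gamma$ that occur in $(S-1)^2$ remain nontrivial. Represent $\mathcal A_0$ on $K=\C^4\otimes\ell^2(G)$, and keep the same names for the images of our elements. The normalized matrix trace $\tr((S-1)^2)$ equals the canonical trace of the original element, so it is at most $\eta^2$.

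Let $g=\max(S,1)^{-1/2}$. The positive matrices $gc_kc_k^*g$ have sum $\min(S,1)$. Adding $(1-S)_+$ to the first of them gives a measurement $(B_k)$ on $K\otimes K$. Put $\lambda_k=\tr(B_k(1-\Pi_k))$. Since $(1-\Pi_k)gc_k=(1-\Pi_k)(g-1)c_k$, we have
\[
\sum_k\lambda_k\leq\tr\big((g-1)^2S\big)+\tr\big((1-S)_+\big)\leq\eta^2+\eta .
\]

Each node prepares the standard maximally entangled vector $\Phi\in K\otimes K$ and sends the second half to its successor. It then applies $(B_k)$ to the half which it kept and the half which it received, in that order. These two registers are in the maximally mixed state. As $(p_k\otimes(1-\overline{p_k}))\Phi=0$, the product of the copies of $\Pi_k$ at two neighbors annihilates the global state $\Psi$. Using
\[
1\otimes1=(1-\Pi_k)\otimes1+\Pi_k\otimes(1-\Pi_k)+\Pi_k\otimes\Pi_k
\]
at these two nodes, we get $\|(B_k^{1/2}\otimes B_k^{1/2})\Psi\|\leq2\sqrt{\lambda_k}$. The probability of equal outputs is therefore at most $4(\eta^2+\eta)$.
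\end{proof}

The rest of the algorithm is classical. For a finite poset $P$, let $J(P)$ be the set of its down-sets, ordered by inclusion. The use of $J$ for color reduction is known from the theory of iterated arc graphs; see \cite{ro16}. We include the argument, along with the numerical bound that we need.

\begin{lem}\label{lem:reduce}
Two classical rounds convert a proper $121$-coloring of a directed cycle into a proper 3-coloring.
\end{lem}
\begin{proof}
Call $(d_v)_{v\in\Z_n}$ a \textit{$P$-labeling} if $d_v\in P$ and $d_v\not\leq d_{v+1}$ for all $v$. Given a $J(P)$-labeling $(D_v)$, choose $d_v\in D_v\setminus D_{v+1}$ by a fixed rule. The result is a $P$-labeling, since $d_{v+1}$ belongs to the down-set $D_{v+1}$ and $d_v$ does not. Let $C$ be the antichain $\{1,2,3\}$. Four such steps turn a $J^4(C)$-labeling into a proper 3-coloring, whose value at $v$ depends on the labels at $v,\ldots,v+4$. Node $v+2$ can compute and output this value after two rounds. It thus suffices to find an antichain of size $121$ in $J^4(C)$.

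If $Q$ is an induced subposet of $P$, then downward closure makes $J(Q)$ an induced subposet of $J(P)$. Now $J(C)$ consists of all subsets of $C$. For $\{i,j,k\}=C$, consider the following elements of $J^2(C)$.
\[
\alpha_i=\{\emptyset,\{j\},\{k\}\},\qquad\alpha_i'=\alpha_i\cup\{\{j,k\}\},\qquad\mu=\{\emptyset,\{1\},\{2\},\{3\}\}
\]
The only relations among these seven elements are $\alpha_i<\alpha_i'$ and $\alpha_i<\mu$. Their down-sets which omit $\mu$ form the grid $\{0,1,2\}^3$. Together with $z=\{\alpha_1,\alpha_2,\alpha_3,\mu\}$, they form an induced subposet $Q$ of $J^3(C)$. The element $z$ is maximal in $Q$ and covers only the center $(1,1,1)$.

Let $N_k$ count the down-sets of size $k$ in the grid, and let $N_k^+$ count those which contain the center. MacMahon's formula for plane partitions in a box (\cite{st99}, Theorem 7.21.7) gives
\[
\sum_kN_kq^k=\prod_{i,j=1}^3\frac{1-q^{i+j+2}}{1-q^{i+j-1}}=\frac{(1+q^3)^3(1+q^4)(1-q^5)(1-q^7)^2}{(1-q)(1-q^2)^2}.
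\]
The coefficients $N_0,\ldots,N_{15}$ are
\[
1,\ 1,\ 3,\ 6,\ 10,\ 15,\ 24,\ 32,\ 43,\ 54,\ 64,\ 73,\ 81,\ 83,\ 83,\ 81.
\]
Reflecting through the center and taking complements shows that $N_{13}^++N_{14}^+=N_{13}$. The poset $Q$ has $N_k+N_{k-1}^+$ down-sets of size $k$, so it has $83+81+83=247$ down-sets of size $14$ or $15$. At least $124$ of these have the same size, and they form an antichain in $J(Q)$.
\end{proof}

\begin{cor}\label{cor:three}
For every $c>0$, a three-round quantum algorithm properly 3-colors the directed $n$-cycle with probability at least $1-n^{-c}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:121} with $\varepsilon=n^{-c-1}$, take a union bound over the edges, and then apply Lemma \ref{lem:reduce}.
\end{proof}

\section{Short Cycles and Independent Sets}\label{sec:short}

Fix an anonymous $T$-round algorithm with $T\geq1$, and put $m=2T+1$. We refer to the tensor factors of the initial state as \textit{sources}. For any number of sources, $\Psi$ denotes the corresponding tensor power of $\psi$, and $\ev X$ denotes $\langle\Psi,X\Psi\rangle$. If $X$ is an operator on $H^{\otimes k}$ and $v_1,\ldots,v_k$ are distinct, then $X_{v_1,\ldots,v_k}$ denotes $X$ acting on those sources in the listed order.

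Say that a node is \textit{selected} if it gives one specified output. Conjugating the projection for this output by the whole circuit gives a projection on the sources. Each round enlarges its support by one node on each side, so the event that $v$ is selected is represented by $A_{v-T,\ldots,v+T}$ for a projection $A$ on $H^{\otimes m}$. Only the exchanges along the $2T$ edges from $v-T$ to $v+T$ enter this computation. Hence the same $A$ serves for every cycle of length $n\geq m$. On each such cycle, the projections belonging to different nodes commute. For $n>m$, the probabilities of selecting a node and of selecting two neighbors are
\begin{equation}\label{eq:pe}
p=\ev{A_{1,\ldots,m}},\qquad\varepsilon=\ev{A_{0,\ldots,m-1}A_{1,\ldots,m}} .
\end{equation}

If $X$ acts on $H\otimes H'$, its \textit{slice} over the source $H$ is the operator $\iota^*X\iota$ on $H'$, where $\iota\xi=\psi\otimes\xi$. Slicing is positive, unital, and a bimodule map over the operators on $H'$. In particular, an operator on $H'$ which commutes with $X$ also commutes with the slice, and the slice acts only on the remaining registers of $X$. If $Y$ and $Y'$ act on $H'$, then $X$ may be replaced by its slice in $\ev{YXY'}$.

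The next lemma cuts a slice at a spectral threshold. Gur and Li \cite{gu26} use this device for one-way algorithms.

\begin{lem}\label{lem:threshold}
Let $Q$ be the slice of $A$ over its last source, and let $F=\one[Q>\delta]$ be its spectral projection for some $\delta>0$. Then
\[
\|A_{0,\ldots,m-1}F_{1,\ldots,m-1}\Psi\|^2\leq\varepsilon/\delta\qquad\text{and}\qquad\|A_{1,\ldots,m}(1-F_{1,\ldots,m-1})\Psi\|^2\leq\delta .
\]
\end{lem}
\begin{proof}
Let $Q$ and $F$ act on the sources $1,\ldots,m-1$. The projection $A_{0,\ldots,m-1}$ commutes with $A_{1,\ldots,m}$ and does not act on source $m$. It therefore commutes with $Q$ and $F$, and $\ev{A_{0,\ldots,m-1}Q}=\varepsilon$. The first bound follows from $F\leq Q/\delta$. The second squared norm equals $\ev{(1-F)Q(1-F)}$, which is at most $\delta$.
\end{proof}

Two neighbors together depend on $m+1$ sources. On the cycle of length $m$, the first and last of these are identified, so the joint distribution of the two outputs can change. However, the second bound in Lemma \ref{lem:threshold} holds whichever additional source is used as the last one.

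\begin{prop}\label{prop:close}
On the cycle of length $m=2T+1$, two given neighbors are both selected with probability at most $4\sqrt\varepsilon$.
\end{prop}
\begin{proof}
The two events are represented by the commuting projections $A'=A_{0,\ldots,m-1}$ and $A''=A_{1,\ldots,m-1,0}$. With $F=F_{1,\ldots,m-1}$, we have
\[
A'A''\Psi=A''A'F\Psi+A'A''(1-F)\Psi .
\]
By Lemma \ref{lem:threshold}, with source $m$ renamed as $0$ in the second bound, this vector has norm at most $\sqrt{\varepsilon/\delta}+\sqrt\delta$. Take $\delta=\sqrt\varepsilon$, or let $\delta\to0$ if $\varepsilon=0$.
\end{proof}

\begin{thm}\label{thm:density}
The probabilities in (\ref{eq:pe}) satisfy $p\leq\frac T{2T+1}+4\sqrt\varepsilon$.
\end{thm}
\begin{proof}
If a set of $s$ nodes in the cycle of length $2T+1$ spans $e$ edges, then $2s\leq2T+1+e$. Since $s$ and $e$ are nonnegative integers, this gives $s\leq T+e$. Apply this to the selected set, take expectations, and use Proposition \ref{prop:close}.
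\end{proof}

\begin{exam}\label{ex:max}
The bound is attained by a known classical rule; see \cite{tr98} for the classical extremal problem. Give the nodes independent uniform numbers in $[0,1]$, and select $v$ if the largest number in the window $v-T,\ldots,v+T$ is at odd distance from $v-T$. This has probability $\frac T{2T+1}$. If two neighbors were selected, both maxima would lie in the overlap of their windows. The maxima would then coincide, which parity forbids. For $T=1$, the rule selects the local maxima.
\end{exam}

\section{A Lower Bound for Three Colors}\label{sec:lower}

From now on $T=1$, and we omit the commas from subscripts. The projection $A_{abc}$ acts only on the registers $R_a$, $M_b$, and $L_c$. We will repeatedly connect copies of the sources and measurements in new ways, as in the inflation technique of \cite{wo21}. Self-adjoint operators on disjoint registers commute, so in the state $\Psi$ they may be treated as jointly distributed random variables.

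We consider a sequence of pairs $(\psi,A)$, on varying Hilbert spaces, and suppress the index of the sequence. For vectors or numbers, $\xi\approx\xi'$ means that $\xi-\xi'$ tends to zero in norm. Note that this relation is preserved when a contraction is applied on the left.

\begin{defn}
The sequence $(\psi,A)$ is \textit{extremal} if $\ev{A_{123}}\approx\frac13$ and $\ev{A_{123}A_{234}}\approx0$.
\end{defn}

On a triangle, an extremal algorithm almost always selects exactly one node. Conservation laws of this type are known to force rigidity in other quantum networks \cite{re22}. Here we use the law to express $A$ through a projection on two sources, and to obtain a second copy of that projection on the unused registers.

\begin{lem}\label{lem:mirror}
If $(\psi,A)$ is extremal, there are projections $f_{12}$ on $R_1M_2$ and $f'_{12}$ on $L_1M_1L_2R_2$ such that
\[
f_{12}\Psi\approx f'_{12}\Psi\qquad\text{and}\qquad A_{123}\Psi\approx f_{12}(1-f_{23})\Psi .
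\]
\end{lem}
\begin{proof}
Let $N=A_{123}+A_{231}+A_{312}$, a sum of three commuting projections. By Proposition \ref{prop:close},
\[
\ev{(N-1)^2}=1-3\ev{A_{123}}+6\ev{A_{123}A_{231}}\approx0,
\]
so $N\Psi\approx\Psi$. The slices of the three summands over source $3$ are operators $Q$ on $R_1M_2$, $W$ on $R_2L_1$, and $P$ on $M_1L_2$. Put $Q'=1-W-P$, which acts on $L_1M_1L_2R_2$. Pairing source $3$ with $\psi$ in the relation $N\Psi\approx\Psi$ gives $Q\Psi\approx Q'\Psi$.

Choose a sequence $\eta>0$ tending to zero which bounds both $\|(Q-Q')\Psi\|$ and $\ev{A_{123}A_{234}}$. Since $Q$ and $Q'$ commute,
\[
\int_{-\infty}^{\infty}\big\|(\one[Q>\delta]-\one[Q'>\delta])\Psi\big\|^2\,d\delta=\ev{|Q-Q'|}\leq\eta .
\]
So the integrand is at most $\sqrt\eta$ for some $\delta\in[\sqrt\eta,2\sqrt\eta]$. With this $\delta$, let $f_{12}=\one[Q>\delta]$ and $f'_{12}=\one[Q'>\delta]$. The first claim holds, and Lemma \ref{lem:threshold} gives
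\[
A_{123}f_{12}\Psi\approx A_{123}\Psi,\qquad A_{123}f_{23}\Psi\approx0 .
\]

The projection $f_{23}$ acts on $R_2M_3$, so it commutes with $f_{12}$ and with $A_{123}$. The projection $G=f_{12}(1-f_{23})$ therefore satisfies
\[
A_{123}G\Psi=(1-f_{23})A_{123}f_{12}\Psi\approx(1-f_{23})A_{123}\Psi\approx A_{123}\Psi .
\]
Consequently $\|A_{123}\Psi-G\Psi\|^2\approx\ev G-\frac13$. On the other hand, $f_{12}$, $f_{23}$, and $f_{31}$ act on disjoint registers. The projections
\[
f_{12}(1-f_{23}),\qquad f_{23}(1-f_{31}),\qquad f_{31}(1-f_{12})
\]
are thus mutually orthogonal, and they have equal expectations. So $\ev G\leq\frac13$, and the second claim follows.
\end{proof}

We also need the classical bound on the mean difference of a random variable (see \cite{pl47}), together with its case of near equality.

\begin{lem}\label{lem:gini}
Let $\xi$ be a sequence of real random variables with $\E\xi^2\approx\frac13$, and let $\xi'$ be an independent copy of $\xi$. Then $\limsup\E|\xi-\xi'|\leq\frac23$. If $\E|\xi-\xi'|\approx\frac23$, then $\xi$ converges in distribution to the uniform law on $[-1,1]$.
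\end{lem}
\begin{proof}
Let $\xi''$ be a third independent copy, and put $U=\E(\sgn(\xi-\xi')\mid\xi)$, so that $\E|\xi-\xi'|=2\E(\xi U)$. For real $a,b,c$, the cyclic sum of $\sgn(a-b)\sgn(a-c)$ equals $0$ if $a=b=c$, and $1$ otherwise. This determines $\E U^2$ and gives
\[
\E(\xi-U)^2+\tfrac13\,\Prob(\xi=\xi'=\xi'')=\E\xi^2+\tfrac13-\E|\xi-\xi'| .
\]
The first claim follows. Under the second hypothesis, $\xi-U$ tends to zero in $L^2$, and the largest mass $\alpha$ of an atom of $\xi$ tends to zero. Realize $\xi$ as its quantile function evaluated at a uniform $t\in(0,1)$. Then $|U-(2t-1)|\leq\alpha$, which proves the second claim.
\end{proof}

We can now show that the local maximum rule of Example \ref{ex:max} is the only extremal algorithm, in a strong sense.

\begin{thm}\label{thm:rigid}
Suppose $(\psi,A)$ is extremal, and choose any one of the registers $L$, $M$, $R$. Then there is a self-adjoint operator $x$ on that register, whose distribution in the state $\psi$ converges to the uniform law on $[-1,1]$, such that
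\[
A_{123}\Psi\approx\one[x_1<x_2\text{ and }x_3<x_2]\,\Psi .
\]
\end{thm}
\begin{proof}
Reversing the cycle exchanges $L$ with $R$ and preserves both the hypothesis and the conclusion. So it suffices to treat $M$ and $R$.

Take $f$ and $f'$ from Lemma \ref{lem:mirror}, and put $\sigma=2f-1$ and $\sigma'=2f'-1$. Let $X$ be the slice of $\sigma$ over its first source, and let $Y$ be the slice over its second source. These are self-adjoint contractions on $H$. They commute, since $X$ acts on $M$ and $Y$ acts on $R$. Slicing over the sources which occur only once gives
\begin{equation}\label{eq:moments}
\ev{\sigma_{12}\sigma_{23}}=\ev{XY},\qquad\ev{\sigma_{12}\sigma_{13}}=\ev{Y^2},\qquad\ev{\sigma_{23}\sigma_{13}}=\ev{X^2}.
\end{equation}
As $\ev{f_{12}}=\ev{f_{23}}$, the first of these is
\begin{equation}\label{eq:XY}
\ev{XY}=1-4\ev{f_{12}(1-f_{23})}\approx-\tfrac13 .
\end{equation}

The operator $\sigma_{13}$ need not commute with $\sigma_{12}$ or $\sigma_{23}$. However, $\sigma_{12}$, $\sigma_{23}$, and $\sigma'_{13}$ act on the disjoint sets of registers $R_1M_2$, $R_2M_3$, and $L_1M_1L_3R_3$. They are commuting signs, so $(\sigma_{12}+\sigma_{23}-\sigma'_{13})^2\geq1$, which says that
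\[
\sigma_{12}\sigma'_{13}+\sigma_{23}\sigma'_{13}\leq1+\sigma_{12}\sigma_{23}.
\]
Take expectations and use $\sigma'_{13}\Psi\approx\sigma_{13}\Psi$. By (\ref{eq:moments}) and (\ref{eq:XY}), we get $\limsup\ev{X^2+Y^2}\leq\frac23$. Adding $2\ev{XY}$ shows that $\ev{(X+Y)^2}\approx0$. Hence
\begin{equation}\label{eq:opposite}
X\psi\approx-Y\psi\qquad\text{and}\qquad\ev{X^2}\approx\tfrac13 .
\end{equation}

Next, let $Z=-X_1-Y_2$. This operator acts on $M_1R_2$, so it commutes with $\sigma_{12}$. Slicing once more,
\[
\ev{|Z|}\geq\ev{\sigma_{12}Z}=-2\ev{XY}\approx\tfrac23 .
\]
All the operators $X_v$ and $Y_v$ commute with each other, and by (\ref{eq:opposite}) the random variables $Z$, $X_2-X_1$, and $Y_1-Y_2$ differ by terms which tend to zero in $L^2$. Lemma \ref{lem:gini}, applied to $X_1$ and $X_2$, now shows that $\ev{|Z|}\approx\frac23$ and that the law of $X$ converges to the uniform law on $[-1,1]$. The same is then true of $-Y$, and the law of $Z$ converges to a law without atoms.

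For every $t>0$, the commuting operators $\sigma_{12}$ and $Z$ satisfy
\[
\big\|(f_{12}-\one[Z>0])\Psi\big\|^2\leq\Prob(|Z|\leq t)+\frac1{2t}\ev{|Z|-\sigma_{12}Z}.
\]
The last term tends to zero along the sequence, and the limit of the first term on the right is small when $t$ is small. So $f_{12}\Psi\approx\one[Z>0]\Psi$. Since the limiting law has no atom at zero, we may replace $Z$ by either of the two nearby variables. With $g_{12}=\one[X_1<X_2]$ and $h_{12}=\one[-Y_1<-Y_2]$, this gives
\[
f_{12}\Psi\approx g_{12}\Psi\approx h_{12}\Psi .
\]

Finally, $h_{23}$ acts on $R_2R_3$ and so commutes with $f_{12}$. Therefore
\[
A_{123}\Psi\approx f_{12}(1-f_{23})\Psi\approx f_{12}(1-h_{23})\Psi=(1-h_{23})f_{12}\Psi\approx(1-h_{23})h_{12}\Psi .
\]
The projections $g$ and $h$ all commute, so the last vector is also $\approx(1-g_{23})g_{12}\Psi$. Ties have probability tending to zero. The theorem thus holds with $x=-Y$ on $R$, and with $x=X$ on $M$.
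\end{proof}

The observables which Theorem \ref{thm:rigid} attaches to different colors have no evident reason to commute when they act on the same register. We avoid this problem by placing each on its own register.

\begin{thm}\label{thm:local}
There is a constant $\varepsilon_0>0$ such that, for every anonymous one-round quantum algorithm with three outputs, two neighbors in a cycle of length at least four have the same output with probability at least $\varepsilon_0$.
\end{thm}
\begin{proof}
Otherwise there is a sequence of algorithms, with mutually orthogonal projections $A^1+A^2+A^3=1$, such that $\ev{A^i_{123}A^i_{234}}\approx0$ for each color $i$. By Theorem \ref{thm:density}, $\limsup\ev{A^i_{123}}\leq\frac13$. These three probabilities add up to $1$, so each $(\psi,A^i)$ is extremal.

Apply Theorem \ref{thm:rigid} to obtain $x^1$ on $L$ for the first color, $x^2$ on $M$ for the second, and $x^3$ on $R$ for the third. These operators commute. The triples $\mathbf x_v=(x^1_v,x^2_v,x^3_v)$, for $v=1,2,3$, are thus independent and identically distributed random vectors. Consider the events
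\[
D^i=\{x^i_1<x^i_2\},\qquad E^i=\{x^i_1<x^i_2\text{ and }x^i_3<x^i_2\}.
\]
For $i\neq j$, we have $\Prob(E^i\cap E^j)\approx\langle A^i_{123}\Psi,A^j_{123}\Psi\rangle=0$. Conditioning on $\mathbf x_2$ gives
\[
\Prob(E^i\cap E^j)=\E\big(\Prob(D^i\cap D^j\mid\mathbf x_2)^2\big)\geq\Prob(D^i\cap D^j)^2,
\]
so $\Prob(D^i\cap D^j)\approx0$. But $\Prob(D^i)\approx\frac12$ for each $i$, since ties have probability tending to zero. Hence $\Prob(D^1\cup D^2\cup D^3)\approx\frac32$, a contradiction.
\end{proof}

The constant $\varepsilon_0$ is independent of the algorithm, which allows us to restore the identifiers and answer Question \ref{ques:main}.

\begin{cor}\label{cor:main}
Run any one-round quantum algorithm on the directed $n$-cycle, with the identifiers $1,\ldots,n$ placed in uniformly random order. The probability of a proper 3-coloring is at most
\[
\left(1-\varepsilon_0+\frac{12}n\right)^{\lfloor n/8\rfloor}.
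\]
In particular, it is at most $e^{-\gamma n}$ for a constant $\gamma>0$ and all large $n$.
\end{cor}
\begin{proof}
Take $\lfloor n/8\rfloor$ disjoint blocks of four consecutive nodes, and say that a block fails if its two middle nodes have the same output. This event is represented by a projection on the four sources of the block. Once the identifiers are fixed, the blocks therefore fail independently, and the failure probability $q_j$ of block $j$ depends only on the identifiers in that block.

Reveal the identifiers one block at a time. Before block $j$ is revealed, the set $I$ of unused identifiers has at least $n/2$ elements. If each node instead drew its identifier independently and uniformly from $I$, we would have an anonymous algorithm, and the block would fail with probability at least $\varepsilon_0$ by Theorem \ref{thm:local}. Four such draws are distinct except with probability at most $6/|I|\leq12/n$. So the conditional expectation of $q_j$, given the earlier blocks, is at least $\varepsilon_0-12/n$. The probability of a proper coloring is at most $\E\prod_j(1-q_j)$, and the bound follows by successive conditioning.
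\end{proof}

\noindent\textit{Remark.} The distribution of identifiers in Corollary \ref{cor:main} does not depend on the algorithm, so the bound also holds when the nodes share classical randomness. It holds for undirected cycles as well, since an algorithm may ignore the orientation.

\end{document}
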